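\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,hyperref}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[A short proof of the Yu--Zuo upper bounds]{Vanishing orders on Teichm\"uller curves and Lyapunov exponents: A short proof of the Yu--Zuo upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the bounds of Yu and Zuo for the Harder--Narasimhan slopes of the Hodge bundle over a Teichm\"uller curve, and of their theorem that the sum of Lyapunov exponents is at most $(g+1)/2$, including the case of equality. A subbundle with large slopes consists of forms that vanish to high order at the zeros of the generating differential. The bound on the sum is then the integral of Clifford's inequality $h^0(A)+h^0(K-A)\leq g+1$.
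\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $g\geq 2$, and let $\Omega\mathcal{M}_g(m_1,\dots,m_k)$ be the moduli space of genus $g$ Riemann surfaces $X$ carrying a holomorphic one-form $\omega$ with divisor $m_1p_1+\dots+m_kp_k$, where the $p_l$ are distinct and $m_l\geq 1$. A closed orbit of $GL_2^+(\mathbb{R})$ in this stratum determines an algebraic curve in $\mathcal{M}_g$, called a Teichm\"uller curve.

Over the completion $C$ of a suitable finite cover of such a curve there is a semistable family $f:S\to C$, in which the zeros of $\omega$ trace out disjoint sections $D_1,\dots,D_k$. The form $\omega$ spans a line subbundle $\mathcal{L}$, of degree $d>0$, in the Hodge bundle $E=f_*\omega_{S/C}$, and
$$\omega_{S/C}\simeq f^*\mathcal{L}\otimes\mathcal{O}(m_1D_1+\dots+m_kD_k).$$
Let $w_1\geq\dots\geq w_g$ be the Harder--Narasimhan slopes of $E$, repeated according to rank and divided by $d$.

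List the $2g-2$ fractions $j/(m_l+1)$, for $1\leq l\leq k$ and $1\leq j\leq m_l$, as $a_1\leq\dots\leq a_{2g-2}$, breaking ties in any way. On a general fiber put $p'_n=p_l$ if $a_n$ comes from the index $l$, and let $P=(p'_1,\dots,p'_{2g-2})$. For $2\leq i\leq g$ set
\begin{equation}\label{H}
H_i(P)=\min\{n : h^0(p'_1+\dots+p'_n)\geq i\}.
\end{equation}
This note proves the following two theorems of Yu and Zuo \cite{YZ12}.

\begin{theorem}[Theorem \ref{slopes}]
We have $w_1=1$, and for $2\leq i\leq g$,
$$w_i\leq 1-a_{H_i(P)},\qquad H_i(P)\geq 2i-2.$$
\end{theorem}

Example \ref{ex} works out one stratum. Next let $L(C)$ be the sum of the $g$ non-negative Lyapunov exponents of the Teichm\"uller curve.

\begin{theorem}[Theorem \ref{main}]
Every Teichm\"uller curve in $\Omega\mathcal{M}_g(m_1,\dots,m_k)$ has
$$L(C)\leq\frac{g+1}{2}.$$
The bound is attained exactly by the curves in the hyperelliptic loci induced from strata $\mathcal{Q}(2k_1,\dots,2k_n,-1^{2g+2})$ and by the special curves in $\Omega\mathcal{M}_g(1^{2g-2})$.
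\end{theorem}

The word ``special'' is not defined in \cite{YZ12}; what is shown there is that the remaining extremal curves lie in $\Omega\mathcal{M}_g(1^{2g-2})$. Definition \ref{special} supplies a geometric condition for which the equivalence holds.

The original proof builds a full flag in $E$ from the sheaves $f_*\mathcal{O}(\sum d_lD_l)$. It analyzes this flag with lemmas from \cite{YZ13} on direct images and on the Harder--Narasimhan filtrations of the sheaves $f_*\mathcal{O}_{aD}(bD)$, and passes to the $w_i$ by a comparison lemma for two filtered bundles. The bounds are then summed, and the case of equality uses the formula for $L(C)$ on hyperelliptic loci from \cite{EKZ,YZ13}. Chen and Yu follow the same scheme to bound slopes for quadratic differentials \cite[Section 6]{CY23}. We know of no other proof.

Here we restrict each Harder--Narasimhan subbundle to each $D_l$ and take the leading Taylor coefficient. For $0\leq t<1$ and $A_t=\sum\lfloor t(m_l+1)\rfloor p_l$, this single step (Lemma \ref{key}) gives the first inequality in
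$$\#\{i:w_i\geq 1-t\}+\#\{i:w_i>t\}\ \leq\ h^0(A_t)+h^0(K-A_t)\ \leq\ g+1.$$
The second is Clifford's, and integration over $t$ gives $2L(C)\leq g+1$. The flag, the lemmas of \cite{YZ13}, the comparison lemma and the summation are not needed, and one determinant replaces the hyperelliptic formula. Beyond textbook material we quote only the canonical bundle formula above and the identity $L(C)=\deg E/d$, which are also the starting point of \cite{YZ12}.

The idea of applying Clifford's theorem to subdivisors of $\operatorname{div}\omega$, ordered by the fractions $j/(m_l+1)$, belongs to Yu and Zuo. Viewing Harder--Narasimhan subbundles as linear systems on a fiber goes back to Xiao \cite{Xi}. Comparing slopes through leading coefficients, and writing a degree as an integral of ranks, are standard in Diophantine geometry \cite{Bo,FW}. Bainbridge, Habegger and M\"oller \cite{BHM} read off vanishing orders of eigenforms in strata where the filtration is explicitly known. Finally, the divisors $A_t$ arise from Chen and Yu's work on Gorenstein singularities \cite{CY25}, where the mean of $h^0(A_t)$ is a normalized $\mathbb{G}_m$-character. Chen \cite[proof of Lemma 2.1]{Ch} pairs $A_t$ with $K-A_t$ to bound that character from below.

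\section{Harder--Narasimhan filtration}

A vector bundle $V$ of rank $r$ on a smooth projective curve has a unique filtration by subbundles whose graded pieces are semistable of strictly decreasing slopes \cite[Section 1.3]{HL}. Repeat each slope as often as the rank of its piece, to get $\mu_1\geq\dots\geq\mu_r$. Then $\sum\mu_i=\deg V$, and every line subbundle has degree at most $\mu_1$.

Let $V_i$ be the smallest term of the filtration with rank at least $i$. Its graded pieces have slopes at least $\mu_i$, so none of them has a nonzero map to a line bundle of degree less than $\mu_i$. Hence, for a line bundle $N$,
\begin{equation}\label{hom}
\operatorname{Hom}(V_i,N)\neq 0\quad\Longrightarrow\quad\mu_i\leq\deg N.
\end{equation}

\section{Filtration of the Hodge bundle}

We use the standard model of a Teichm\"uller curve \cite{CM12,EKZ}. The surface $S$ is smooth, $f:S\to C$ is relatively minimal and semistable, and the sections $D_l$ are disjoint. The map $f^*\mathcal{L}\to\omega_{S/C}$ vanishes exactly on $Z=\sum m_lD_l$, that is,
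\begin{equation}\label{canonical}
f^*\mathcal{L}\simeq\omega_{S/C}(-Z).
\end{equation}
If $\Delta\subset C$ is the set of cusps, then $d=\deg\mathcal{L}=(2g(C)-2+|\Delta|)/2>0$. For every $c\in C$, the fiber of $E$ at $c$ is $H^0(X_c,\omega_{X_c})$, where $X_c=f^{-1}(c)$.

Identify $D_l$ with $C$, and let $N_l=\omega_{S/C}|_{D_l}\simeq\mathcal{O}(-D_l)|_{D_l}$ be the cotangent line at the $l$-th zero. Restricting \eqref{canonical} to $D_l$ gives
\begin{equation}\label{root}
\mathcal{L}\simeq N_l^{m_l+1},\qquad \deg N_l=\frac{d}{m_l+1}.
\end{equation}

Fix any smooth fiber $X$, put $p_l=D_l\cap X$, and define divisors on $X$ by
$$K=\sum_l m_lp_l,\qquad A_t=\sum_l\lfloor t(m_l+1)\rfloor\,p_l\quad(0\leq t<1).$$
Thus $K$ is canonical and $0\leq A_t\leq K$.

\begin{lemma}\label{key}
We have $w_1=1$, and for $0\leq t<1$,
$$w_i>t\ \Longrightarrow\ i\leq h^0(K-A_t),\qquad\quad w_i\geq 1-t\ \Longrightarrow\ i\leq h^0(A_t).$$
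\end{lemma}

\begin{proof}
Let $E_i$ be the smallest Harder--Narasimhan subbundle of $E$ with rank at least $i$. Let $n_l$ be the order to which the nonzero map $f^*E_i\to\omega_{S/C}$ vanishes along $D_l$. Its leading coefficient is a nonzero map
$$E_i\longrightarrow\omega_{S/C}(-n_lD_l)|_{D_l}=N_l^{n_l+1}.$$
Moreover, the forms on $X$ that belong to $E_i$ all vanish on $B=\sum n_lp_l$. With \eqref{hom} and \eqref{root}, these two facts give
$$w_i(m_l+1)\leq n_l+1\quad\text{for all }l,\qquad\quad i\leq h^0(K-B).$$

If $w_i>t$, then $n_l+1>t(m_l+1)$ for all $l$, so $B\geq A_t$. If $w_i\geq 1-t$, then $m_l-n_l\leq t(m_l+1)$ for all $l$, so $K-B\leq A_t$. Finally, $w_1>1$ would give $\deg(K-B)<0$ for $i=1$, which is impossible, while $\mathcal{L}\subset E$ gives $w_1\geq 1$.
\end{proof}

\section{Lyapunov exponents}

Let $\lambda_1\geq\dots\geq\lambda_g$ be the non-negative Lyapunov exponents of the flat bundle with fibers $H^1(X,\mathbb{R})$ along the geodesic flow of the Teichm\"uller curve, normalized by $\lambda_1=1$. Dynamics enters only through the following formula for $L(C)=\sum\lambda_i$.

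\begin{theorem}[\cite{KZ97,Fo02,BM10}]\label{sum}
$L(C)=\deg E/d$. Equivalently, $L(C)=w_1+\dots+w_g$.
\end{theorem}

\section{Upper bounds}

\begin{theorem}[{Clifford's theorem \cite[IV.5.4]{Ha}}]\label{clifford}
Let $0\leq A\leq K$. Then $h^0(A)\leq 1+\frac12\deg A$, or equivalently, by Riemann--Roch,
$$h^0(A)+h^0(K-A)\leq g+1.$$
Suppose that equality holds. If $X$ is not hyperelliptic, then $A=0$ or $A=K$. If $X$ is hyperelliptic, then $A$ is a sum of fibers of the double cover $X\to\mathbb{P}^1$.
\end{theorem}

The last assertion is usually stated as $A\sim r\,g^1_2$. Since then $h^0(A)=r+1$, the sums of $r$ fibers fill up $|A|$.

\begin{theorem}\label{slopes}
We have $w_1=1$. For $2\leq i\leq g$, with $H_i(P)$ as in \eqref{H},
$$w_i\leq 1-a_{H_i(P)},\qquad H_i(P)\geq 2i-2.$$
\end{theorem}

\begin{proof}
Lemma \ref{key} gives $w_1=1$, and Clifford's theorem gives $H_i(P)\geq 2i-2$. For the remaining bound we may assume $w_i>0$. Put $t=1-w_i$. Then $A_t=p'_1+\dots+p'_n$, where $n=\#\{r:a_r\leq t\}$, and $h^0(A_t)\geq i$ by Lemma \ref{key}. So $H_i(P)\leq n$, which means $a_{H_i(P)}\leq t$.
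\end{proof}

\begin{example}\label{ex}
In $\Omega\mathcal{M}_3(3,1)$ the $a_n$ are $\frac14,\frac12,\frac12,\frac34$. On the four quarters of $[0,1)$ the divisor $A_t$ equals $0$, $p_1$, $K-p_1$, $K$, and $h^0(A_t)$ equals $1,1,2,3$. Hence $w_2\leq\frac12$ and $w_3\leq\frac14$. Both are equalities by \cite{YZ13}.
\end{example}

\begin{definition}\label{special}
Let $(X,\omega)\in\Omega\mathcal{M}_g(1^{2g-2})$. Near each zero $p_l$ there is a coordinate $z_l$, unique up to sign, with $\omega=z_l\,dz_l$. Put
$$W=\Big\{\Big(\frac{\alpha}{dz_l}(p_l)\Big)_{l}\ :\ \alpha\in H^0(X,\omega_X)\Big\}\subset\mathbb{C}^{2g-2}.$$
This subspace has dimension $g-1$ and does not depend on the scale of $\omega$. A Teichm\"uller curve in $\Omega\mathcal{M}_g(1^{2g-2})$ is \emph{special} if $W$ is locally constant on $C\setminus\Delta$, the signs being chosen locally and continuously.
\end{definition}

Recall also that on a hyperelliptic curve $\omega^2$ is the pullback of a quadratic differential $q$ on $\mathbb{P}^1$. If $\omega$ has order $m\geq 0$ at a point, then $q$ has order $m-1$ at its image when the point is a Weierstrass point, and order $2m$ otherwise. So the loci induced from the strata $\mathcal{Q}(2k_1,\dots,2k_n,-1^{2g+2})$ are described by the condition
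\begin{equation}\label{hyp}
X\text{ is hyperelliptic, and no zero of }\omega\text{ is a Weierstrass point.}
\end{equation}

\begin{theorem}\label{main}
Every Teichm\"uller curve in $\Omega\mathcal{M}_g(m_1,\dots,m_k)$ has
$$L(C)\leq\frac{g+1}{2}.$$
The bound is attained exactly by the curves in the hyperelliptic loci induced from strata $\mathcal{Q}(2k_1,\dots,2k_n,-1^{2g+2})$ and by the special curves in $\Omega\mathcal{M}_g(1^{2g-2})$.
\end{theorem}

\begin{proof}
\emph{The inequality.} Since $w_i\leq 1$, each of the conditions $w_i\geq 1-t$ and $w_i>t$ holds on a set of $t\in[0,1)$ of length $\max(w_i,0)$. Theorem \ref{sum}, Lemma \ref{key} and Clifford's theorem therefore give
\begin{equation}\label{integral}
\begin{aligned}
2L(C)&\leq\int_0^1\big(\#\{i:w_i\geq 1-t\}+\#\{i:w_i>t\}\big)\,dt\\
&\leq\int_0^1\big(h^0(A_t)+h^0(K-A_t)\big)\,dt\ \leq\ g+1.
\end{aligned}
\end{equation}

\emph{Equality with a multiple zero implies \eqref{hyp}.} Suppose that $2L(C)=g+1$. As $A_t$ is a right-continuous step function of $t$, every $A_t$ attains Clifford's bound. For each $l$, the point $p_l$ has multiplicity one in $A_{1/(m_l+1)}$. If $m_l\geq 2$, this divisor is neither $0$ nor $K$, so $X$ is hyperelliptic. Every $A_t$ is then a sum of fibers, in which Weierstrass points have even multiplicity. Hence none of $p_1,\dots,p_k$ is a Weierstrass point. This applies to every smooth fiber $X$.

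\smallskip
It remains to show that \eqref{hyp} implies equality, and to treat $\Omega\mathcal{M}_g(1^{2g-2})$. One determinant does both. Let $I\subset\{1,\dots,k\}$ satisfy $\sum_{l\in I}m_l=g-1$, and put $Z_I=\sum_{l\in I}m_lD_l$. The bundle $J_I=f_*(\omega_{S/C}|_{Z_I})$, filtered by order of vanishing, has graded pieces $N_l^j$ with $l\in I$ and $1\leq j\leq m_l$. So it has rank $g-1$ and, by \eqref{root}, degree $\sum_{l\in I}m_ld/2=(g-1)d/2$. Restriction of forms to $Z_I$ gives a map $E/\mathcal{L}\to J_I$. Its determinant $\pi_I$ is a section of a line bundle of degree
\begin{equation}\label{defect}
\deg J_I-\deg(E/\mathcal{L})=\Big(\frac{g+1}{2}-L(C)\Big)d.
\end{equation}
Also, every fiber $X_c$, smooth or not, is connected and reduced. So by \eqref{canonical},
\begin{equation}\label{kernel}
\text{a section of }\omega_{X_c}\text{ that vanishes on }Z|_{X_c}\text{ lies in the line }\mathcal{L}_c.
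\end{equation}

\emph{Condition \eqref{hyp} implies equality.} The hyperelliptic involution $\iota$ of the generic fiber extends to $S$, by uniqueness of the relatively minimal model. It acts on $E$ by $-1$ generically, hence everywhere. It preserves $Z$ and exchanges the $D_l$ in pairs. Choosing one section from each pair, write $Z=Z_I+\iota(Z_I)$. On any fiber, a form that vanishes on $Z_I$ is anti-invariant, so it vanishes on $\iota(Z_I)$ as well, and lies in $\mathcal{L}_c$ by \eqref{kernel}. Thus $\pi_I$ has no zero, and the degree \eqref{defect} is $0$.

\smallskip
\emph{In $\Omega\mathcal{M}_g(1^{2g-2})$, equality holds exactly for special curves.} Here \eqref{root} identifies each $N_l^2$ with $\mathcal{L}$, matching $dz_l^2$ with $\omega$. So the $\pi_I^2$, for $|I|=g-1$, are sections of a single line bundle, whose degree is twice \eqref{defect}. They have no common zero, because $E/\mathcal{L}\to\bigoplus_l N_l$ is injective on every fiber by \eqref{kernel}. Hence that degree is $0$ if and only if the map from $C$ to projective space defined by the $\pi_I^2$ is constant. On $C\setminus\Delta$ the coordinates of this map are the squares of the Pl\"ucker coordinates of $W$. So it is constant if and only if $W$ is locally constant.
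\end{proof}

\begin{remark}
Special curves need not be hyperelliptic. As noted in \cite{YZ12}, Chen and M\"oller \cite{CM12} found a non-hyperelliptic Teichm\"uller curve in $\Omega\mathcal{M}_3(1,1,1,1)$ with $L(C)=2$.
\end{remark}

\section{Applications}

Any improvement of Clifford's bound for the divisors $A_t$ can be inserted in \eqref{integral}. The simplest one gives the following.

\begin{corollary}
Let $m=\max_l m_l$. If the general fiber is not hyperelliptic, then
$$L(C)\leq\frac{g}{2}+\frac{1}{m+1}.$$
\end{corollary}

\begin{proof}
For $\frac{1}{m+1}\leq t<\frac{m}{m+1}$ the divisor $A_t$ is neither $0$ nor $K$, so $h^0(A_t)+h^0(K-A_t)\leq g$. Now \eqref{integral} gives $2L(C)\leq g+1-\frac{m-1}{m+1}$.
\end{proof}

This bound is attained in $\Omega\mathcal{M}_3(3,1)$ and in $\Omega\mathcal{M}_3(2,1,1)$, where $L(C)$ is $7/4$ and $11/6$ respectively \cite{CM12}.

\end{document}
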